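\documentclass[reqno,intlimits]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\kf}{k_{\mathrm F}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Impurity Green's function from a resonant level]
{Impurity Green's function of a one-dimensional Fermi gas from a resonant level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Gamayun, Pronko and Zvonarev for the
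Green's function of an impurity in a one-dimensional Fermi gas with
$\delta$-function repulsion. The Bethe states turn out to be projections of
Slater determinants for free fermions coupled to one resonant level. Averaging
over the energy of the level gives the formula, with no calculation of norms or
form factors. The proof covers all positive couplings and real times, and it
includes the completeness relation and the existence of the thermodynamic limit.
\end{abstract}

\maketitle

\section{Introduction}

Take spin-1/2 fermions on a ring of length $L$, described by canonical Fermi
fields $\psi_\up$, $\psi_\dn$ and the Hamiltonian
\begin{equation}\label{Ham}
H=\int_0^L\rmd x\,\Big(\sum_{s=\up,\dn}\partial_x\psi_s^\dagger\,\partial_x\psi_s
+2c\,\psi_\up^\dagger\psi_\up\psi_\dn^\dagger\psi_\dn\Big),\qquad c>0.
\end{equation}
Let $\Omega$ be the filled Fermi sea of $N$ spin-up particles. A spin-down
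particle added to it is an impurity, with Green's function
\begin{equation}\label{Gdef}
G_L(x,t)=\big\langle\Omega,\rme^{\rmi tH}\psi_\dn(x)\rme^{-\rmi tH}
\psi_\dn^\dagger(0)\Omega\big\rangle .
\end{equation}
We study its thermodynamic limit, $N,L\to\infty$ with $\kf=\pi N/L$ fixed.
Since $G_L$ is defined only as a distribution in $x$ (at $t=0$ it is a Dirac
comb), the limit is taken in the sense of distributions. In momentum space the
convergence will be locally uniform.

The one-impurity problem was solved by McGuire \cite{McG}, and its
eigenfunctions were written as determinants by Edwards \cite{E}, Castella and
Zotos \cite{CZ}, and Recher and Kohler \cite{RK}. Gamayun, Pronko and Zvonarev
\cite{GPZ1} found that the limit of \eqref{Gdef} is an integral of Fredholm
determinants over the spin rapidity $\lambda$. The case $c=\infty$ had been
treated by Izergin and Pronko \cite{IP}. The result was extended to finite
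temperature and to attraction in \cite{GPZ2}, and the same method has since been
applied to other observables \cite{GPS,SA}.

The derivations in \cite{GPZ1,GPZ2} take the completeness of the Bethe states as
given. They compute the norms and the form factors, move the sum over states
inside a determinant, and regularize the singular sums that appear in its
entries. The quantization of the total momentum is removed by a formal
manipulation with $\delta$-functions.

In this paper we prove the result of \cite{GPZ1}, formula \eqref{main} below, from
one observation. At fixed $\lambda$ the Bethe equation is the eigenvalue equation
of a self-adjoint one-particle operator $D_\lambda$, which describes a chiral
particle coupled to a level of energy $\lambda$. A Bethe state is the part of a
Slater determinant of eigenvectors of $D_\lambda$ in which the level is occupied.
The sum over states is then a single free-fermion matrix element, and its entries
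are regular from the start. Completeness follows by averaging over $\lambda$, and
two short estimates justify the thermodynamic limit.

The operator $D_\lambda$ is the resonant level model of Friedrichs, Fano and
Anderson \cite{Fr,Fa,An}; we have not found its link to \eqref{Ham} in the
literature. The averaging is the spectral averaging of Birman and Solomyak
\cite{BS} and Simon and Wolff \cite{SW}, see \cite{GM,LT} for operator versions.
We include the usual contour proof of the case we need. The idea of letting
$\lambda$ vary continuously and using the Jacobian of the total momentum is taken
from \cite{GPZ1}. No result of the papers cited above is assumed.

\section{Bethe Ansatz and the resonant level}

Let $\cH=\bigwedge^NL^2(0,L)$. Scalar products are antilinear in the first
argument, and exterior products of orthonormal vectors have norm one. Put
$u_q(y)=L^{-1/2}\rme^{\rmi qy}$ for $q\in(2\pi/L)\mathbb Z$. Then
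\begin{equation}
\Omega=u_{q_1}\wedge\dots\wedge u_{q_N},\qquad
Q=\sum_jq_j,\qquad E_0=\sum_jq_j^2,
\end{equation}
where the $q_j$ are $N$ consecutive allowed momenta in $[-\kf,\kf]$. For even $N$
either of the two choices may be taken.

As in \cite{E,CZ}, we work in the frame of the impurity. If $x_0$ is its
coordinate, a state of total momentum $P$ has the form
$L^{-1/2}\rme^{\rmi Px_0}\Phi(x_1-x_0,\dots,x_N-x_0)$ with $\Phi\in\cH$. On $\Phi$
the Hamiltonian acts as the self-adjoint operator $H_P$ with the quadratic form
\begin{equation}\label{form}
h_P(\Phi,\Phi)=\|(P-K)\Phi\|^2+\sum_{j=1}^N\|\partial_j\Phi\|^2
+2c\sum_{j=1}^N\big\|\Phi|_{y_j=0}\big\|^2,\qquad K=-\rmi\sum_{j=1}^N\partial_j .
\end{equation}
The form domain consists of the periodic antisymmetric functions of Sobolev class
$H^1$, and \eqref{form} defines $H_P$ for every real $P$. Adding an impurity of
momentum $p$ to the Fermi sea gives $P=Q+p$ and $\Phi=\Omega$. Hence
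\begin{equation}\label{GA}
G_L(x,t)=\frac1L\sum_{p\in(2\pi/L)\mathbb Z}\rme^{\rmi px}A_L(p,t),\qquad
A_L(p,t)=\big\langle\Omega,\rme^{-\rmi t(H_{Q+p}-E_0)}\Omega\big\rangle .
\end{equation}

We now introduce the resonant level. Let $\cK=L^2(0,L)\oplus\mathbb C$ and
$d=(0,1)\in\cK$. For real $\lambda$ set
\begin{equation}\label{D}
D_\lambda(\phi,a)=\Big(-\rmi\phi',\ \lambda a+\sqrt c\,\frac{\phi(0)+\phi(L)}2\Big),
\end{equation}
on the dense domain
\begin{equation}\label{dom}
\phi\in H^1(0,L),\qquad \phi(L)-\phi(0)=\rmi\sqrt c\,a .
\end{equation}
Integration by parts shows that $D_\lambda$ is symmetric. After integrating the
differential equation, the problem $(z-D_\lambda)(\phi,a)=(\psi,b)$ becomes two
linear equations for $\phi(0)$ and $a$. For nonreal $z$ symmetry gives uniqueness,
and hence existence. Thus $D_\lambda$ is self-adjoint, and its resolvent is
compact because it takes values in $H^1\oplus\mathbb C$.

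For $(\psi,b)=d$ the solution has $\phi(y)=\phi(0)\rme^{\rmi zy}$, so \eqref{dom}
gives $\phi(0)+\phi(L)=\sqrt c\,a\cot(zL/2)$. The spectral measure $\sigma_L$ of
$D_\lambda$ in the unit vector $d$ therefore satisfies
\begin{equation}\label{Stieltjes}
\int\frac{\sigma_L(\rmd k)}{z-k}=\frac1{z-\lambda-\frac c2\cot\frac{zL}2}.
\end{equation}
The plane waves $u_q=(u_q,0)$ lie in the domain, and
\begin{equation}\label{Du}
(D_\lambda-q)u_q=\sqrt{c/L}\;d .
\end{equation}

By \eqref{D} and \eqref{dom}, an eigenvector with eigenvalue $k$ has
$\sqrt c\,\phi(0)=(k-\lambda-\rmi c/2)a$ and
$\sqrt c\,\phi(L)=(k-\lambda+\rmi c/2)a$. It is thus a multiple of
$(\chi_k,\sqrt c)$, where
\begin{equation}\label{chi}
\chi_k(y)=\Big(k-\lambda-\frac{\rmi c}2\Big)\rme^{\rmi ky},\qquad
\chi_k(L)=k-\lambda+\frac{\rmi c}2 .
\end{equation}
The second relation is the Bethe equation, $k-\frac c2\cot\frac{kL}2=\lambda$. Its
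left-hand side increases from $-\infty$ to $+\infty$, with positive derivative, on
each interval $(2\pi n/L,2\pi(n+1)/L)$. So there is one eigenvalue $k_n(\lambda)$
in each interval, and it is smooth in $\lambda$ with $k_n'(\lambda)>0$.

Next we put $N+1$ free fermions in $\cK$. Let $\Pi$ be the orthogonal projection
of $\bigwedge^{N+1}\cK$ onto the states with $d$ occupied. We identify its range
with $\cH$ through $\Phi\mapsto\Phi\wedge d$. Since
$D_\lambda=D_0+\lambda|d\rangle\langle d|$, the sum of $N+1$ copies of
$D_\lambda$ is the self-adjoint operator
\begin{equation}\label{Plambda}
\cP_\lambda=\cP_0+\lambda\Pi .
\end{equation}
For $\bn=(n_0<\dots<n_N)$, let $F_\bn(\lambda)$ be the exterior product of the
normalized vectors $(\chi_k,\sqrt c)$ with $k=k_{n_0},\dots,k_{n_N}$. These
products form an orthonormal eigenbasis of $\cP_\lambda$. Write
\begin{equation}
P_\bn(\lambda)=\sum_{j=0}^Nk_{n_j},\qquad
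E_\bn(\lambda)=\sum_{j=0}^Nk_{n_j}^2,\qquad
\Phi_\bn(\lambda)=\Pi F_\bn(\lambda)\in\cH .
\end{equation}
The link with the impurity is the relation
\begin{equation}\label{eigen}
H_P\Phi_\bn=E_\bn\Phi_\bn\qquad\text{for }P=P_\bn .
\end{equation}

To prove it, let $\chi(y)$ be the column with entries $\chi_{k_{n_j}}(y)$, and
$\mathbf1$ the column of ones. Up to a constant factor, $\Phi_\bn$ is
\begin{equation}\label{Phi}
\Phi(y_1,\dots,y_N)=\det\big(\chi(y_1),\dots,\chi(y_N),\mathbf1\big),
\end{equation}
which is the determinant form of the Bethe wave function. Each term of the
determinant is a plane wave containing all the momenta but one, say $k$. On this
term $P-K$ acts as $k$, and $-\sum\partial_j^2$ acts as $E_\bn-k^2$. Hence
$\big((P-K)^2-\sum\partial_j^2\big)\Phi=E_\bn\Phi$ inside the cube $[0,L]^N$.
Further, \eqref{chi} gives
\begin{equation}\label{columns}
\chi(L)-\chi(0)=\rmi c\,\mathbf1,\qquad
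\chi'(L)-\chi'(0)+c\chi(0)=-c\Big(\lambda+\frac{\rmi c}2\Big)\mathbf1 .
\end{equation}
Multiples of $\mathbf1$ drop out of \eqref{Phi}. By the first relation, $\Phi$ and
its tangential derivatives agree on opposite faces of the cube, so $\Phi$ is in
the form domain. For smooth periodic $\Theta\in\cH$, integration by parts gives
\begin{equation}
h_P(\Theta,\Phi)-E_\bn\langle\Theta,\Phi\rangle
=2\sum_{j=1}^N\int\overline\Theta\,
\Big(\partial_j\Phi|_{y_j=L}-\partial_j\Phi|_{y_j=0}+c\,\Phi|_{y_j=0}\Big),
\end{equation}
where the integrals run over the face $y_j=0$, and each of the two kinetic terms in
\eqref{form} supplies half of the derivative terms. The right-hand side vanishes by
the second relation in \eqref{columns}, and \eqref{eigen} follows.

\section{Calculations in a finite volume}

We first show that the vectors $\Phi_\bn$ resolve the identity. Fix $z$ with
$\im z>0$. For complex $\lambda$ with $\im\lambda\le0$, the operator
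$Z_\lambda=(\cP_0+\lambda\Pi-z)^{-1}$ exists, is analytic in $\lambda$, and has
norm at most $1/\im z$. Let $\zeta\in\dom\cP_0$ and $\xi=\Pi\zeta$. Applying
$Z_\lambda$ to $(\cP_0+\lambda\Pi-z)\zeta$, we find
\begin{equation}\label{key}
\lambda Z_\lambda\xi=\zeta-Z_\lambda(\cP_0-z)\zeta,\qquad\text{so}\qquad
\|Z_\lambda\xi\|\le\frac1{|\lambda|}
\Big(\|\zeta\|+\frac{\|(\cP_0-z)\zeta\|}{\im z}\Big).
\end{equation}
The same bound holds for $Z_\lambda^*\xi$. Taking the scalar product of the first
relation with $\xi$ then gives
$\langle\xi,Z_\lambda\xi\rangle=\|\xi\|^2/\lambda+O(|\lambda|^{-2})$. By Cauchy's
theorem the integral of this function over $[-r,r]$ equals its integral over the
lower semicircle, which tends to $\rmi\pi\|\xi\|^2$ as $r\to\infty$. We take the
imaginary part and expand in the basis $F_\bn$:
\begin{equation}\label{average}
\int_{-\infty}^\infty\rmd\lambda\sum_\bn
\frac{\im z}{|P_\bn(\lambda)-z|^2}\,|\langle\Phi_\bn(\lambda),\xi\rangle|^2
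=\pi\|\xi\|^2 .
\end{equation}

Since $P_\bn'(\lambda)>0$, we may use $P=P_\bn(\lambda)$ as the variable in each
term. Put $\wt\Phi_\bn(P)=P_\bn'(\lambda)^{-1/2}\Phi_\bn(\lambda)$ if
$P=P_\bn(\lambda)$, and $\wt\Phi_\bn(P)=0$ if $P$ is not in the range of $P_\bn$.
Then \eqref{average} says that the Poisson integral of the left-hand side of
\begin{equation}\label{complete}
\sum_\bn|\langle\wt\Phi_\bn(P),\xi\rangle|^2=\|\xi\|^2
\end{equation}
is the constant $\|\xi\|^2$. Therefore \eqref{complete} holds for almost every
$P$. The space $\Pi\dom\cP_0$ is dense in $\cH$, so it contains a countable
additive subgroup dense in $\cH$. For almost every $P$, the map
$\xi\mapsto(\langle\wt\Phi_\bn(P),\xi\rangle)_\bn$ is an isometry from this
subgroup into $\ell^2$. By continuity it is an isometry on all of $\cH$.

We polarize \eqref{complete} and use \eqref{eigen}. For almost every $p$ this gives
\begin{equation}\label{Asum}
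A_L(p,t)=\sum_\bn\rme^{-\rmi t(E_\bn-E_0)}
|\langle\wt\Phi_\bn(Q+p),\Omega\rangle|^2 ,
\end{equation}
with $E_\bn$ taken where $P_\bn(\lambda)=Q+p$. Let $\varphi$ be a Schwartz function
and $\wh\varphi(p)=\int\rme^{\rmi px}\varphi(x)\,\rmd x$. We multiply \eqref{Asum}
by $\wh\varphi(p)$, integrate, and return to the variable $\lambda$. The
interchanges are allowed because the weights in \eqref{Asum} add up to one. The
result is the exact identity
\begin{equation}\label{exact}
\int\rmd p\,\wh\varphi(p)A_L(p,t)
=\int\rmd\lambda\int\rmd x\,\varphi(x)\Delta_L(x,t;\lambda),
\end{equation}
where, with $\wh\Omega=\Omega\wedge d$,
\begin{equation}\label{Delta}
\Delta_L(x,t;\lambda)=\sum_\bn|\langle F_\bn,\wh\Omega\rangle|^2\,
\rme^{\rmi x(P_\bn-Q)-\rmi t(E_\bn-E_0)},\qquad|\Delta_L|\le1 .
\end{equation}

The sum \eqref{Delta} needs no evaluation. Put
\begin{equation}
\tau(k)=tk^2-xk,\qquad f(k)=\rme^{-\rmi\tau(k)} .
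\end{equation}
The $F_\bn$ are eigenvectors of $\bigwedge^{N+1}f(D_\lambda)$ with eigenvalues
$\rme^{\rmi xP_\bn-\rmi tE_\bn}$, so \eqref{Delta} is a multiple of the
expectation of this operator in the Slater state $\wh\Omega$. That is,
\begin{equation}\label{Slater}
\Delta_L=\rme^{\rmi\sum_j\tau(q_j)}\det\begin{pmatrix}
\langle u_{q_j},f(D_\lambda)u_{q_l}\rangle&\langle u_{q_j},f(D_\lambda)d\rangle\\
\langle d,f(D_\lambda)u_{q_l}\rangle&\langle d,f(D_\lambda)d\rangle
\end{pmatrix},
\end{equation}
a determinant of size $N+1$.

Its entries follow from \eqref{Du}. We use the divided differences
\begin{equation}
f[k,q]=\frac{f(k)-f(q)}{k-q},\qquad f[k,q,q']=\frac{f[k,q]-f[k,q']}{q-q'},
\end{equation}
which are smooth and symmetric in their arguments. For any bounded smooth $f$, the
identity $f(k)=f(q)+f[k,q](k-q)$ and \eqref{Du} give
\begin{equation}\label{fDu}
f(D_\lambda)u_q=f(q)u_q+\sqrt{c/L}\;f[D_\lambda,q]\,d .
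\end{equation}
Applying this to $f$ and to $\bar f$, we obtain
\begin{equation}\label{border}
\langle d,f(D_\lambda)u_q\rangle=\langle u_q,f(D_\lambda)d\rangle
=\sqrt{c/L}\int f[k,q]\,\sigma_L(\rmd k).
\end{equation}
Now \eqref{fDu} at $q'$, followed by \eqref{border} for the function
$f[\,\cdot\,,q']$, yields
\begin{equation}\label{bulk}
\langle u_q,f(D_\lambda)u_{q'}\rangle
=f(q)\delta_{qq'}+\frac cL\int f[k,q,q']\,\sigma_L(\rmd k).
\end{equation}

All entries are thus expressed through the one probability measure $\sigma_L$.
Define
\begin{equation}\label{ge}
g_L=\frac c4\int f(k)\,\sigma_L(\rmd k),\qquad
e_L(q)=\frac c2\int f[k,q]\,\sigma_L(\rmd k),
\end{equation}
and
\begin{equation}\label{Vr}
V_{jl}=\frac2L\,\rme^{\rmi(\tau(q_j)+\tau(q_l))/2}\,e_L[q_j,q_l],\qquad
r_j=\frac{\rme^{\rmi\tau(q_j)/2}e_L(q_j)}{\sqrt L}.
\end{equation}
We share the prefactor of \eqref{Slater} equally between the first $N$ rows and
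the first $N$ columns, and take $2/\sqrt c$ out of the last row and the last
column. This gives
\begin{equation}\label{finite}
\Delta_L=\frac4c\det\begin{pmatrix}I+V&r\\ r^{\mathsf T}&g_L\end{pmatrix}
=\frac4c\Big\{\det(I+V-rr^{\mathsf T})+(g_L-1)\det(I+V)\Big\}.
\end{equation}
For the last equality, note that the bordered determinant is affine in $g_L$ with
slope $\det(I+V)$, and that it equals $\det(I+V-rr^{\mathsf T})$ at $g_L=1$.

\section{Passage to the thermodynamic limit}

Fix $x$, $t$ and $\lambda$. For $\im z>0$ we have $\cot(zL/2)\to-\rmi$, so
\eqref{Stieltjes} tends to $(z-\lambda+\rmi c/2)^{-1}$. Hence $\sigma_L$ converges
weakly to the Cauchy distribution, with density
\begin{equation}\label{Cauchy}
\sigma(k)=\frac2{\pi c}\,\frac1{1+4(k-\lambda)^2/c^2}.
\end{equation}
For $q,q'\in[-\kf,\kf]$, the functions $f[k,q]$ and $f[k,q,q']$ are jointly
continuous and uniformly $O(1/|k|)$ at infinity. As functions of $k$ they form a
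compact family in the supremum norm, and weak convergence is uniform on such a
family. So $g_L\to g$, while $e_L(q)\to e(q)$ and $e_L[q,q']\to e[q,q']$
uniformly, where $g$ and $e$ are given by \eqref{ge} with $\sigma(k)\,\rmd k$ in
place of $\sigma_L(\rmd k)$. Since
$\mathrm{p.v.}\int\sigma(k)(q-k)^{-1}\rmd k=\operatorname{Re}(q-\lambda+\rmi c/2)^{-1}$,
these functions are
\begin{align}
g(x,t;\lambda)&=\frac1{2\pi}\int_{-\infty}^\infty
\frac{\rme^{-\rmi\tau(k)}\,\rmd k}{1+4(k-\lambda)^2/c^2},\label{g}\\
e(q)&=\frac1\pi\,\mathrm{p.v.}\!\int_{-\infty}^\infty
\frac{\rme^{-\rmi\tau(k)}\,\rmd k}{(k-q)(1+4(k-\lambda)^2/c^2)}
+\frac{2(q-\lambda)\rme^{-\rmi\tau(q)}}{c\,(1+4(q-\lambda)^2/c^2)}.\label{e}
\end{align}
Put $e_-(q)=\rme^{\rmi\tau(q)/2}$ and $e_+(q)=e_-(q)e(q)$, and let $\cV$ and $\cR$
be the integral operators on $[-\kf,\kf]$ with kernels
\begin{equation}\label{kernels}
\cV(q,q')=\frac{e_+(q)e_-(q')-e_-(q)e_+(q')}{\pi(q-q')},\qquad
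\cR(q,q')=\frac{e_+(q)e_+(q')}{2\pi}.
\end{equation}
By \eqref{Vr}, uniformly in $j$ and $l$,
\begin{equation}
V_{jl}=\frac{2\pi}L\big(\cV(q_j,q_l)+o(1)\big),\qquad
r_jr_l=\frac{2\pi}L\big(\cR(q_j,q_l)+o(1)\big).
\end{equation}
Expand the two determinants in \eqref{finite} in principal minors. The minors of
order $m$ add up to a Riemann sum for the $m$th term of the Fredholm series. By
Hadamard's inequality this sum is at most $C^mm^{m/2}/m!$, uniformly in $L$.
Therefore
\begin{equation}\label{Dlim}
\Delta_L\to\Delta=\frac4c\Big\{\det(1+\cV-\cR)+(g-1)\det(1+\cV)\Big\}.
\end{equation}

Two estimates remain. The first allows us to pass to the limit under the integral
over $\lambda$ in \eqref{exact}. For $L\ge1$, the vector
$\omega=\big(-\rmi\sqrt c\,\max(1-y,0),\,1\big)$ satisfies \eqref{dom}, and
$\|\omega\|$ and $\|D_0\omega\|$ do not depend on $L$. Take
$\zeta=\Omega\wedge\omega$, so that $\Pi\zeta=\wh\Omega$ and
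$\|\zeta\|\le\|\omega\|$. By \eqref{Du},
\begin{equation}
(\cP_0-Q)\zeta=\Omega\wedge D_0\omega+\sqrt{c/L}\,\sum_{j=1}^N\Omega_j\wedge\omega,
\end{equation}
where $\Omega_j$ is $\Omega$ with $u_{q_j}$ replaced by $d$. The $\Omega_j$ are
orthonormal, so this vector has norm at most
$\|D_0\omega\|+\sqrt{cN/L}\,\|\omega\|$. Thus \eqref{key} with $z=Q+\rmi$, together
with $\|Z_\lambda\|\le1$, gives $\|Z_\lambda\wh\Omega\|^2\le C/(1+\lambda^2)$ with
$C$ independent of $L$. From \eqref{Delta} we conclude that
\begin{equation}\label{tail}
\Big|\int\rmd x\,\varphi(x)\Delta_L\Big|
\le\|Z_\lambda\wh\Omega\|^2\,\sup_p\,(1+p^2)|\wh\varphi(p)|
\le\frac{C_\varphi}{1+\lambda^2}.
\end{equation}

The second estimate allows us to replace the sum over $p$ in \eqref{GA} by an
integral. Let $P=Q+p$ and $\Theta_s=\rme^{-\rmi sH_P}\Omega$. In \eqref{form} the
second term is at least $E_0\|\Phi\|^2$ and the third is nonnegative. Conservation
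of energy therefore gives
\begin{equation}\label{energy}
\|(P-K)\Theta_s\|^2\le h_P(\Omega,\Omega)-E_0=p^2+2cN/L=:B(p)^2 .
\end{equation}
Let $P'=Q+p'$ and $\Theta_s'=\rme^{\rmi(t-s)H_{P'}}\Omega$. Both $\Theta_s$ and
$\Theta'_s$ stay in the common form domain, and
\begin{multline}
\partial_s\langle\Theta_s',\Theta_s\rangle
=\rmi(h_{P'}-h_P)(\Theta_s',\Theta_s)\\
=\rmi(p'-p)\Big(\langle(P'-K)\Theta_s',\Theta_s\rangle
+\langle\Theta_s',(P-K)\Theta_s\rangle\Big).
\end{multline}
Integrating from $0$ to $t$ and using \eqref{energy} for both vectors, we get
\begin{equation}\label{Lip}
|A_L(p,t)-A_L(p',t)|\le|t|\,|p-p'|\,\big(B(p)+B(p')\big).
\end{equation}
Since also $|A_L|\le1$, the total variation of $\wh\varphi A_L$ as a function of
$p$ is bounded uniformly in $L$. The error of a Riemann sum is at most its step
times the total variation, so
\begin{equation}\label{Riemann}
\int\rmd x\,\varphi(x)G_L(x,t)=\frac1L\sum_p\wh\varphi(p)A_L(p,t)
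=\frac1{2\pi}\int\rmd p\,\wh\varphi(p)A_L(p,t)+O(1/L).
\end{equation}

We insert \eqref{exact} into \eqref{Riemann} and apply dominated convergence to
\eqref{Dlim}, first in $x$ using $|\Delta_L|\le1$, and then in $\lambda$ using
\eqref{tail}. This yields
\begin{equation}\label{smeared}
\lim_{L\to\infty}\int\rmd x\,\varphi(x)G_L(x,t)
=\frac1{2\pi}\int\rmd\lambda\int\rmd x\,\varphi(x)\Delta(x,t;\lambda).
\end{equation}
For $t\ne0$ we show in the appendix that $\Delta=O(\lambda^{-2})$, locally
uniformly in $x$. The two integrals can then be exchanged for compactly supported
$\varphi$, and we have proved the following.

\emph{For every $c>0$, $\kf>0$ and real $t$, the Green's function \eqref{Gdef}
converges in the thermodynamic limit, as a tempered distribution in $x$, to}
\begin{equation}\label{main}
G_\dn(x,t)=\frac2{\pi c}\int_{-\infty}^\infty\rmd\lambda\,
\Big\{\det(1+\cV-\cR)+\big(g(x,t;\lambda)-1\big)\det(1+\cV)\Big\},
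\end{equation}
\emph{with $g$, $\cV$ and $\cR$ given by \eqref{g}--\eqref{kernels}. For $t\ne0$
the integral converges absolutely and is a continuous function of $x$. For $t=0$
it is understood as in \eqref{smeared}.}

This is the main result of \cite{GPZ1}, Eq.~(4.30) of the arXiv version. In
Eq.~(4.29) there, the last term of \eqref{e} carries an additional factor $1/\pi$.
That is a misprint: the factor is absent from the finite-size expression (4.4) of
the same paper, and from its formulas for $t=0$ and $c=\infty$.

Two consequences are immediate. At $t=0$ we have $A_L=1$, so \eqref{main} equals
$\delta(x)$. For any $t$, the functions $A_L(\,\cdot\,,t)$ converge as
distributions, and they are bounded and locally equicontinuous by \eqref{Lip}. By
the Arzel\`a--Ascoli theorem, the momentum-space Green's function $A_L(p,t)$
converges locally uniformly in $p$ to the Fourier transform of \eqref{main}.

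\section{Conclusion}

We have derived \eqref{main} from the one-particle operator \eqref{D}. Section~2
showed that its Slater determinants project onto eigenstates of the impurity
problem. In Sec.~3, averaging over the level energy turned the Green's function
into the free-fermion determinant \eqref{Slater}. Section~4 supplied the limit.

This also explains the shape of the formula. The integration variable is the
energy of the level, and the Lorentzian in \eqref{g} is its line shape. The two
Fredholm determinants are the expansion of one determinant, whose extra row and
column belong to the level. The kernel $\cV$ has the integrable form because, by
\eqref{Du}, the level couples to all plane waves through a single vector.

Repulsion was used in the self-adjointness of $D_\lambda$ and, together with the
ground-state property of $\Omega$, in the bound \eqref{energy}. The extensions in
\cite{GPZ2} to attraction and to finite temperature are not treated here.

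\appendix

\section{Estimates at large rapidity}

Fix $t\ne0$ and let $x$ range over a compact set. The constants below do not
depend on $x$ or $\lambda$. The convolution of two Cauchy distributions is again
one, so
\begin{equation}
J(\lambda):=\int\frac{\sigma(k)\,\rmd k}{1+k^2}
=\frac{1+c/2}{\lambda^2+(1+c/2)^2}.
\end{equation}
We show that $|\Delta|\le CJ$.

For $q,q'\in[-\kf,\kf]$ we have $|f[k,q,q']|\le C$ and
$|f[k,q]|^2\le C/(1+k^2)$. The first bound gives $|\cV(q,q')|\le C$. The second,
with the Cauchy--Schwarz inequality, gives $|e(q)|^2\le CJ$, and so
$|\cR(q,q')|\le CJ$. Since $\cR$ has rank one, $\det(1+\cV-s\cR)$ is affine in
$s$, and by Hadamard's inequality it is bounded for $|s|\le1/J$. Hence
\begin{equation}\label{A1}
|\det(1+\cV)|\le C,\qquad|\det(1+\cV-\cR)-\det(1+\cV)|\le CJ .
\end{equation}

To estimate $g$, put $w=(1-\rmi\tau')^{-1}$, so that $f=w(f+f')$. With
$T\phi=w\phi-(w\phi)'$, two integrations by parts give
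\begin{equation}
g=\frac c4\int f\sigma\,\rmd k=\frac c4\int f\,T^2\sigma\,\rmd k .
\end{equation}
Because $t\ne0$, the functions $w$, $w'$ and $w''$ are bounded by $C/(1+|k|)$.
Also $|\sigma'|+|\sigma''|\le C\sigma$. Thus $|T^2\sigma|\le C\sigma/(1+k^2)$ and
$|g|\le CJ$. Together with \eqref{A1} and \eqref{Dlim}, this proves
$|\Delta|\le CJ=O(\lambda^{-2})$. As $\Delta$ is continuous in $x$, so is the
integral \eqref{main}.

\begin{thebibliography}{99}

\bibitem{McG} J.~B. McGuire, \emph{Interacting fermions in one dimension. I.
Repulsive potential}, J. Math. Phys. \textbf{6} (1965), 432.

\bibitem{E} D.~M. Edwards, \emph{Magnetism in single-band models: exact
one-dimensional wave functions generalised to higher dimensions}, Prog. Theor.
Phys. Suppl. \textbf{101} (1990), 453.

\bibitem{CZ} H. Castella and X. Zotos, \emph{Exact calculation of spectral
properties of a particle interacting with a one-dimensional fermionic system},
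Phys. Rev. B \textbf{47} (1993), 16186.

\bibitem{RK} C. Recher and H. Kohler, \emph{From hardcore bosons to free fermions
with Painlev\'e V}, J. Stat. Phys. \textbf{147} (2012), 542.

\bibitem{GPZ1} O. Gamayun, A.~G. Pronko and M.~B. Zvonarev, \emph{Impurity Green's
function of a one-dimensional Fermi gas}, Nucl. Phys. B \textbf{892} (2015), 83;
arXiv:1410.1502.

\bibitem{IP} A.~G. Izergin and A.~G. Pronko, \emph{Temperature correlators in the
two-component one-dimensional gas}, Nucl. Phys. B \textbf{520} (1998), 594.

\bibitem{GPZ2} O. Gamayun, A.~G. Pronko and M.~B. Zvonarev, \emph{Time and
temperature-dependent correlation function of an impurity in one-dimensional Fermi
and Tonks--Girardeau gases as a Fredholm determinant}, New J. Phys. \textbf{18}
(2016), 045005; arXiv:1511.05922.

\bibitem{GPS} O. Gamayun, M. Panfil and F.~T. Sant'Ana,
\emph{Kubo--Martin--Schwinger relation for an interacting mobile impurity},
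arXiv:2308.06482.

\bibitem{SA} F.~T. Sant'Ana, \emph{Relaxation dynamics of the impurity momentum in
a one-dimensional Fermi gas}, arXiv:2611.32280.

\bibitem{Fr} K.~O. Friedrichs, \emph{On the perturbation of continuous spectra},
Comm. Pure Appl. Math. \textbf{1} (1948), 361.

\bibitem{Fa} U. Fano, \emph{Effects of configuration interaction on intensities
and phase shifts}, Phys. Rev. \textbf{124} (1961), 1866.

\bibitem{An} P.~W. Anderson, \emph{Localized magnetic states in metals}, Phys.
Rev. \textbf{124} (1961), 41.

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak, \emph{Remarks on the spectral shift
function}, J. Soviet Math. \textbf{3} (1975), 408.

\bibitem{SW} B. Simon and T. Wolff, \emph{Singular continuous spectrum under rank
one perturbations and localization for random Hamiltonians}, Comm. Pure Appl.
Math. \textbf{39} (1986), 75.

\bibitem{GM} F. Gesztesy and K.~A. Makarov, \emph{Some applications of the
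spectral shift operator}, arXiv:math/9903186.

\bibitem{LT} C. Liaw and S. Treil, \emph{Matrix measures and finite rank
perturbations of self-adjoint operators}, arXiv:1806.08856.

\end{thebibliography}

\end{document}
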